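\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathcal G}
\newcommand{\pisys}{\operatorname{sys}\!\pi}
\newcommand{\hsys}{\operatorname{sysh}}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\arcosh}{arcosh}
\DeclareMathOperator{\SR}{SR}

\numberwithin{equation}{section}

\begin{document}

\title{Hyperelliptic surfaces below the Loewner bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every conformal metric on a hyperelliptic surface of
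genus $g$ has systolic ratio at most $\frac{\pi}{g+1}-\frac{\pi}{12g}$,
even for the homology systole. This improves the known bounds in every
genus $g\ge2$, and gives $\frac{7\pi}{24}<0.917$ for all metrics in
genus~2. For large $g$ the bound is within a factor $\frac{11}{10}+o(1)$
of the optimum. It is a case of an inequality for holomorphic
involutions, whose leading constant is sharp. We cut the surface into
hemispheres by a Strebel differential, and average over loops made of
two spherical conics.
\end{abstract}

\maketitle

\tableofcontents

\section{Systoles and the Loewner bound}

Let $\G$ be a Riemannian metric on a closed orientable surface $X$ of
genus $g\geq1$. Its systole $\pisys_1(\G)$ is the length of a shortest
noncontractible loop. Its homology systole $\hsys_1(\G)$ is the length
of a shortest loop with nonzero class in $H_1(X;\Z)$. Thus
$\pisys_1(\G)\le\hsys_1(\G)$.

The first comparison of systole and area is C.~Loewner's inequality
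\begin{equation}
\label{loewner}
\pisys_1(\G)^2\le\tfrac{2}{\sqrt3}\area(\G)
\end{equation}
for the torus, see \cite{Pu}. M.~Katz and S.~Sabourau \cite{KS1}
extended \eqref{loewner} to all hyperelliptic conformal classes, and
hence to all metrics in genus~2. The inequality was also established for
$g>50$ by M.~Gromov \cite{Gr}, for $g\ge20$ in \cite{KS2}, and for
$g\geq18$ in \cite{LS}. Recently Q.~Li \cite{Li} deduced it in every
genus from a theorem of O.~Chodosh and N.~Vikman \cite{CV} on areas of
balls. What remains is a quantitative problem.

\begin{question}
\label{quest}
By how much can the constant in \eqref{loewner} be lowered in genus~2,
and for hyperelliptic surfaces of genus $g$?
\end{question}

Our main result is the following, see Theorem~\ref{main}.

\begin{theorem}
\label{intro}
Every metric $\G$ in a hyperelliptic conformal class of genus $g\ge2$
satisfies
\[
\pisys_1(\G)^2\le\hsys_1(\G)^2\le
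\left(\frac{\pi}{g+1}-\frac{\pi}{12g}\right)\area(\G).
\]
In particular, $\pisys_1(\G)^2\le\frac{7\pi}{24}\area(\G)$ for every
metric in genus~2.
\end{theorem}

In genus~2 this lowers the constant from $0.989\ldots$, due to
\cite{CV,Li}, to $0.916\ldots$ For large $g$ our constant is asymptotic to
$\frac{11\pi}{12g}$, in place of the $\frac4g$ of \cite{KS1}. We will
also construct hyperelliptic metrics which asymptotically reach
$\frac{10\pi}{12g}$. Thus Question~\ref{quest} is answered to within ten
percent as $g\to\infty$. We do not determine the exact constant in any
genus.

Section~\ref{earlier} compares the theorem with earlier work.
Section~\ref{cells} contains the general statements and the
decomposition into hemispheres. A single hemisphere is studied in
Section~\ref{hemi}, and the upper bound is proved in
Section~\ref{proof}. The examples are built in Section~\ref{examples}.

\section{Earlier estimates}
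\label{earlier}

\begin{definition}
We write $\SR(\G)=\pisys_1(\G)^2/\area(\G)$ for the \emph{systolic
ratio} of $\G$. We denote by $\SR_{\rm hyp}(g)$ the supremum of
$\SR(\G)$ over all metrics in all hyperelliptic conformal classes of
genus $g$.
\end{definition}

Two upper bounds were available. By \cite[Section~3]{KS1},
\begin{equation}
\label{ks}
\SR_{\rm hyp}(g)\le\min\left\{\frac2{\sqrt3},\frac4{g+1}\right\}.
\end{equation}
By \cite[Theorem~5]{Li}, which rests on \cite[Theorem~4]{CV}, every
metric on a closed orientable surface of genus $g\ge2$ satisfies
\begin{equation}
\label{li}
\SR(\G)\le\frac{\arcosh^2(2g-1)}{\pi(g-1)},
\end{equation}
and the right side decreases with $g$. The first values, rounded, are
as follows.
\[
\begin{array}{l|ccccc}
g&2&3&4&5&6\\ \hline
\text{bound \eqref{ks}}&1.155&1.000&0.800&0.667&0.571\\
\text{bound \eqref{li}}&0.989&0.836&0.736&0.663&0.607\\
\text{Theorem \ref{intro}}&0.916&0.698&0.563&0.471&0.405
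\end{array}
\]
For $g\ge7$ we have $\arcosh(2g-1)>\pi$, so both earlier bounds exceed
$\frac\pi{g+1}$. Hence Theorem~\ref{intro} is strictly stronger than
both in every genus.

More is known under extra hypotheses \cite{KS3}. A CAT(0) metric
invariant under the hyperelliptic involution has ratio at most
$\frac8{\pi(g+1)}$. In genus~2, the optimal CAT(0) ratio is
$\frac13(\sqrt2+1)=0.804\ldots$, and to our knowledge this is also the
best explicit lower bound for $\SR_{\rm hyp}(2)$.

\begin{remark}
The argument closest to ours is in \cite[Section~5]{KS3}. There the bound
$\frac\pi3$ is obtained for the conformal class of the Bolza surface, by
applying P.~Pu's inequality to six cells around the Weierstrass points.
Arcs in adjacent cells are matched using the reflections of that
particular surface. We match them by means of a Strebel differential,
which exists in every conformal class, and we replace Pu's great circles
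by more efficient curves.

Several other ingredients are borrowed. Bounding the number of sides of
the cells by Euler's formula goes back to C.~Bavard \cite{Ba}, see also
\cite{KS3}. Spherical metrics were built from Strebel differentials in
\cite{SCLX}. Jacobians of pairs of distance functions to boundary
points were used by S.~Ivanov \cite{Iv} to estimate filling areas. The
least area of a regular polygon whose opposite sides are far apart, and
its relation to the hemisphere, were studied by U.~Naseer and
B.~Zwiebach \cite{NZ}.
\end{remark}

\section{Involutions and Strebel cells}
\label{cells}

Let $X$ be a closed Riemann surface of genus $g\ge1$, and let $J\neq
{\rm id}$ be a holomorphic involution of $X$ with $n>0$ fixed points.
The involution is hyperelliptic if $X/J$ is a sphere, that is, if
$n=2g+2$. In that case $J$ acts on $H_1(X;\Z)$ as $-1$.

\begin{theorem}
\label{main}
Every conformal metric $\G$ on $X$, whether $J$-invariant or not,
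satisfies
\begin{equation}
\label{mainineq}
\frac{\pisys_1(\G)^2}{\area(\G)}\le\frac{2\pi}{n}-\frac{\pi}{3(2g-2+n)}.
\end{equation}
If $J$ is hyperelliptic, the same holds with $\hsys_1$ in place of
$\pisys_1$.
\end{theorem}

Setting $n=2g+2$ gives Theorem~\ref{intro}, because all Riemann surfaces
of genus~2 are hyperelliptic \cite[III.7.2]{FK}. For $g\geq3$ the bound
\eqref{li} is less than $0.84$. We therefore obtain a better universal
constant than the value $\frac1\pi\arcosh^23$ of \cite{Li}.

\begin{corollary}
Every metric on a closed orientable surface of genus at least~2
satisfies $\SR(\G)\le\frac{7\pi}{24}$.
\end{corollary}

The next theorem limits the room for further improvement.

\begin{theorem}
\label{sharp}
\begin{enumerate}
\item
For every integer $k\ge7$ there is a closed orientable surface with an
orientation-preserving involution $J$, such that $3(2g-2+n)=kn$ and the
supremum of $\SR(\G)$ over $J$-invariant metrics is at least
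\[
\frac{2\pi}n\left(1-\frac1k\right)=\frac{2\pi}{n}-\frac{2\pi}{3(2g-2+n)}.
\]
Thus the constant $2\pi$ in \eqref{mainineq} is optimal, and the second
term cannot be multiplied by more than~$2$.
\item
We have
\[
\frac{10\pi}{12}\le\liminf_{g\to\infty}g\SR_{\rm hyp}(g)\le
\limsup_{g\to\infty}g\SR_{\rm hyp}(g)\le\frac{11\pi}{12}.
\]
\end{enumerate}
\end{theorem}

Since $\frac{10\pi}{12}>\frac8\pi$, the CAT(0) bound of \cite{KS3} fails
for general hyperelliptic metrics of large genus.

We will use K.~Strebel's theorem \cite[Theorem~23.5]{St}, see also
\cite[Section~4]{MP}, in the following form.

\begin{theorem}[Strebel]
Let $w_1,\dots,w_n$, with $n\geq1$, be distinct points of a closed
Riemann surface $X$ of positive genus. There is a unique quadratic
differential $q$, with double poles at the $w_i$ and holomorphic
elsewhere, having the following property. There are disjoint open disks
$D_i\ni w_i$, whose union has full measure, and biholomorphisms $z_i$
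from $D_i$ to the unit disk with $z_i(w_i)=0$ and $q=-dz_i^2/z_i^2$.

The complement of the disks is a finite graph $\Gamma$. Its vertices are
the zeros of $q$ and have valence at least~$3$. The surface is recovered
from $n$ closed unit disks by gluing boundary arcs in pairs, preserving
arclength, to form the edges of $\Gamma$.
\end{theorem}

Take for $w_i$ the fixed points of $J$. By uniqueness, $J^*q=q$. Hence
$J$ preserves each cell $D_i$, and acts on it by $z_i\mapsto-z_i$. We
equip the closed unit disk with the conformal metric
$4|dz|^2/(1+|z|^2)^2$, which has the same boundary arclength as $|dz|^2$.
Then $X$ is conformally glued from round unit hemispheres
$H_1,\dots,H_n$ with centers $w_i$, and $J$ acts on each equator as the
antipodal map, written $x\mapsto-x$.

\begin{definition}
The vertices of $\Gamma$ divide each equator into arcs, called
\emph{sides}. Each edge of $\Gamma$ is obtained by gluing two sides,
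which may belong to the same hemisphere. We denote by $E$ the number of
edges.
\end{definition}

\begin{lemma}
\label{count}
No edge is mapped to itself by $J$, and every side is shorter than
$\pi$. The sides form $E$ antipodal pairs $\{s_j,-s_j\}$. If $\beta_j$
is the length of $s_j$, then
\begin{equation}
\label{euler}
\sum_{j=1}^E\beta_j=\pi n,\qquad E\le3(2g-2+n).
\end{equation}
\end{lemma}

\begin{proof}
If $J$ mapped an edge to itself, it would fix its midpoint. But all the
fixed points lie off $\Gamma$. If $V$ is the number of vertices, then
$V-E+n=2-2g$ and $3V\le2E$, which gives the bound on $E$.

The division points of an equator form a nonempty set invariant under
the antipodal map. So the $2E$ sides come in antipodal pairs, have
length at most $\pi$, and have total length $2\pi n$. Suppose an edge
$e$ has length $\pi$. Then each of its two sides lies in a hemisphere
bounded by one side of $e$ and one side of $Je$. These two hemispheres
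are glued only to each other, so $n=E=2$. Then $V=2-2g\le0$, which is
absurd.
\end{proof}

\section{Conics in a hemisphere}
\label{hemi}

Let $H$ be a closed unit hemisphere with area element $dA$. Let $s$ be
an arc of the equator, of length $\beta\in(0,\pi)$, with endpoints $P$
and $Q$. Put
\[
d_P=\dist(P,\cdot),\quad d_Q=\dist(Q,\cdot),\quad
u=d_P-d_Q,\quad v=d_P+d_Q.
\]
For $z$ in the interior of $H$, let $\omega(z)\in(0,\pi)$ be the angle
at $z$ of the spherical triangle $PzQ$. For $|t|<\beta$, let $x(t)$ be
the point of $s$ at distance $\frac12(\beta+t)$ from $P$.

\begin{lemma}
\label{conics}
The level sets $c_t=\{u=t\}$, for $|t|<\beta$, form a continuous family
of smooth arcs, with $c_t$ running from $x(t)$ to $-x(-t)$. The arc
$c_0$ is the half great circle through $x(0)$ and the center of $H$.
For every measurable $f\ge0$,
\begin{equation}
\label{coarea}
\int_{-\beta}^{\beta}\left(\int_{c_t}f\right)dt
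=\int_H 2f\sin\frac\omega2\,dA.
\end{equation}
Moreover,
\begin{equation}
\label{jac}
\int_H\sin\omega\,dA=2\beta(\pi-\beta).
\end{equation}
\end{lemma}

\begin{proof}
Three numbers in $[0,\pi]$ are the side lengths of a possibly degenerate
spherical triangle exactly when they satisfy the triangle inequalities
and have sum at most $2\pi$. Also, $d_P$ and $d_Q$ determine a point of
the sphere up to reflection in the equator. Therefore $(u,v)$ is a
homeomorphism
\[
H\to[-\beta,\beta]\times[\beta,2\pi-\beta],
\]
taking $s$ to $\{v=\beta\}$ and $-s$ to $\{v=2\pi-\beta\}$. Since
$u(x(t))=t$ and $u(-x)=-u(x)$ on the equator, the endpoints of $c_t$ are
as stated. The arc $c_0$ is the perpendicular bisector of $s$.

The gradients of $d_P$ and $d_Q$ are unit vectors making the angle
$\omega$, and they are opposite at interior points of $\pm s$. Hence
$|\nabla u|=2\sin\frac\omega2$ does not vanish along $c_t$. Thus $c_t$ is
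smooth, and \eqref{coarea} is the coarea formula. The Jacobian of
$(d_P,d_Q)$ has absolute value $\sin\omega$. So the integral in
\eqref{jac} is half the area $2\beta(2\pi-2\beta)$ of the rectangle.
\end{proof}

Replacing $s$ by $-s$ changes neither the family of arcs nor the
function $\omega$. Indeed, $d_{-P}=\pi-d_P$, and the directions from $z$
to $P$ and to $-P$ are opposite.

\begin{proposition}
\label{energy}
Divide the equator into $m$ antipodal pairs of arcs, of lengths
$\beta_1,\dots,\beta_m<\pi$, with angle functions
$\omega_1,\dots,\omega_m$. Then $\rho=\sum_j2\sin\frac{\omega_j}2$
satisfies
\[
\int_H\rho^2\,dA\le2\pi^3-\pi\sum_{j=1}^m\beta_j^2.
\]
\end{proposition}

\begin{proof}
The $2m$ arcs subtend a total angle $2\pi$ at each interior point, so
$\sum_j\omega_j=\pi$. By the Cauchy--Schwarz inequality,
\begin{align*}
\rho^2&=\Bigl(\sum_j\int_{-\omega_j/2}^{\omega_j/2}\cos\varphi\,d\varphi\Bigr)^2\\
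&\le\pi\sum_j\int_{-\omega_j/2}^{\omega_j/2}\cos^2\varphi\,d\varphi
=\frac\pi2\Bigl(\pi+\sum_j\sin\omega_j\Bigr).
\end{align*}
Integrate over $H$, which has area $2\pi$. By \eqref{jac} and
$\sum_j\beta_j=\pi$, we get
\[
\int_H\rho^2\,dA\le\pi^3+\pi\sum_j\beta_j(\pi-\beta_j)
=2\pi^3-\pi\sum_j\beta_j^2.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{main}}
\label{proof}

The plan is to join the conics of adjacent hemispheres into loops, to
check that these loops are essential, and to average their lengths.

Let $e$ be an edge of $\Gamma$ of length $\beta$. Let $s\subset H$ and
$s'\subset H'$ be its two sides, and let $w,w'$ be the centers of
$H,H'$. Then $-s$ and $-s'$ are the two sides of $Je$. These four sides
are distinct because $Je\ne e$.

Orient $e$, and apply Lemma~\ref{conics} to $s$ and $s'$ with this
orientation. As the gluing preserves arclength, the two
parametrizations $x(t)$ of $e$ agree. We obtain arcs $c_t$ in $H$ and
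$c'_t$ in $H'$, both of which run in $X$ from $x(t)$ to $Jx(-t)$.

\begin{definition}
For $|t|<\beta$, the loop $\gamma_{e,t}$ is $c_t$ followed by the
reverse of $c'_t$.
\end{definition}

\begin{lemma}
\label{essential}
The loops $\gamma_{e,t}$ are noncontractible. If $J$ is hyperelliptic,
they are nonzero in $H_1(X;\Z)$.
\end{lemma}

\begin{proof}
By continuity in $t$, it suffices to treat $\gamma=\gamma_{e,0}$. Let
$\delta$ be the path from $w'$ to $w$ formed by the two meridians
ending at the midpoint of $e$. Up to base point and orientation,
$\gamma$ is $\delta$ followed by the reverse of $J\delta$. The path
$\delta$ is an embedded arc if $w\ne w'$, and a simple loop if $w=w'$.
It crosses $\Gamma$ exactly once, and meets $J\delta$ only at its
endpoints.

We will apply the following observation to $\Gamma/J$ and to the lift of
$\Gamma$ to the universal cover. Both graphs have all valences at
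least~$3$.

\smallskip
$(*)$ \emph{If the boundary of a closed disk meets the graph only once,
crossing an edge, then the interior of the disk contains a whole cell.}
\smallskip

\noindent Indeed, the part of the graph in the disk is finite and has
just one vertex of valence~$1$, on the boundary. It is therefore not a
forest. Any of its cycles lies in the interior and encloses a cell.

\emph{The hyperelliptic case.} Let $\bar\delta$ be the image of $\delta$
in the sphere $X/J$. If $w\neq w'$, then $\gamma$ is the full preimage
of the arc $\bar\delta$. The complement of $\bar\delta$ is connected and
contains $2g>0$ branch points, so its preimage is connected. Thus
$\gamma$ is a nonseparating simple loop, and $[\gamma]\ne0$.

If $w=w'$, then $\bar\delta$ is a simple loop. By $(*)$, each of its two
complementary open disks contains a branch point, and so has connected
preimage. The complement of $\delta$ in $X$ consists of these two
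preimages and the arc $J\delta\setminus\{w\}$, which lies in the closure
of both. Hence $\delta$ is nonseparating, and
$[\gamma]=\pm([\delta]-J_*[\delta])=\pm2[\delta]\ne0$.

\emph{The general case.} The universal cover of $X$ is the Euclidean or
the hyperbolic plane. For each point $p$ over a fixed point of $J$, the
half-turn $J_p$ about $p$ is a lift of $J$. Lift $\delta$ to a path
$\tilde\delta$ from $p'$ to $p$. Then $\gamma$ lifts to a path from $p'$
to $J_p(p')$. If $\gamma$ is contractible, then $p'=p$, because $p$ is
the only fixed point of $J_p$.

In this event $\tilde\delta$ is a Jordan curve, and bounds a closed disk
$\Delta$. By $(*)$, the interior of $\Delta$ contains the center $o$ of
a lifted cell, and $o\ne p$. The curves $\tilde\delta$ and
$J_o\tilde\delta$ lie over $\delta$ and $J\delta$, so they can meet only
over $w$. Their only points over $w$ are $p$ and $J_o(p)\ne p$,
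respectively. Thus the disks $\Delta$ and $J_o\Delta$ have disjoint
boundaries, and both contain $o$. One of them must lie in the interior
of the other. This is impossible, since they have the same area.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $L=\pisys_1(\G)$ in general, and $L=\hsys_1(\G)$ if $J$ is
hyperelliptic. On each hemisphere, $\G$ is $f^2$ times the round metric
for a function $f>0$ defined away from the vertices. Thus
$\area(\G)=\sum_i\int_{H_i}f^2\,dA$. Let $\rho_i$ be the function of
Proposition~\ref{energy} associated with the sides of $H_i$.

For an edge $e$ of length $\beta$, Lemma~\ref{essential} gives
\[
2\beta L\le\int_{-\beta}^{\beta}\length_\G(\gamma_{e,t})\,dt.
\]
Sum this over one edge from each pair $\{e,Je\}$. Such a pair accounts
for two antipodal pairs of sides, namely $\{s,-s\}$ and $\{s',-s'\}$, and
every antipodal pair occurs exactly once. By \eqref{euler}, the left
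sides add up to $\pi nL$. By \eqref{coarea}, we obtain
\[
\pi nL\le\sum_{i=1}^n\int_{H_i}f\rho_i\,dA.
\]
The Cauchy--Schwarz inequality and Proposition~\ref{energy} now yield
\[
\pi^2n^2L^2\le\area(\G)\Bigl(2\pi^3n-\pi\sum_{j=1}^E\beta_j^2\Bigr).
\]
By \eqref{euler}, $\sum_j\beta_j^2\ge\pi^2n^2/E$, and therefore
\[
\frac{L^2}{\area(\G)}\le\frac{2\pi}n-\frac\pi E
\le\frac{2\pi}n-\frac{\pi}{3(2g-2+n)}.\qedhere
\]
\end{proof}

\section{Spherical cone metrics and proof of Theorem~\ref{sharp}}
\label{examples}

We now reverse the construction, starting from a graph and filling in
its faces. As in the treatment of the Bolza surface in
\cite[Section~3]{KS3}, the systole is estimated by pushing loops into
the graph.

Let $\Lambda$ be a finite metric graph, of total length $|\Lambda|$, in
a closed oriented surface $Y$. Assume that each face is a disk bounded
by a cycle, where a \emph{cycle} means an embedded circle in $\Lambda$.

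\begin{definition}
An \emph{ear} of a face $F$ is an embedded arc of $\Lambda$ which meets
$\partial F$ exactly in its two endpoints. The graph is
\emph{$\ell$-admissible} if
\begin{enumerate}
\item[(a)] every face has perimeter at least $\ell$;
\item[(b)] every cycle shorter than $2\ell$ bounds a face;
\item[(c)] every ear has length at least $\ell$.
\end{enumerate}
\end{definition}

By (a) and (b), such a graph has no cycle shorter than $\ell$. If the
number of faces is even, there is a double cover $X\to Y$ branched at
exactly one point of each face. Let $J$ be its deck involution.

\begin{proposition}
\label{fill}
If $\Lambda$ is $\ell$-admissible, then the supremum of $\SR(\G)$ over
smooth $J$-invariant metrics on $X$ is at least $\pi\ell/|\Lambda|$.
\end{proposition}

\begin{proof}
Let $\hat\Lambda\subset X$ be the preimage of $\Lambda$. A face $F$ of
perimeter $p$ is covered by a disk $\hat F$ of perimeter $2p$. We give
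$\hat F$ the metric
\begin{equation}
\label{spindle}
dr^2+\cos^2\left(\frac{\pi r}\ell\right)d\theta^2,\qquad
0\le r\le\frac\ell2,\quad\theta\in\R/2p\Z,
\end{equation}
where $r=0$ is the boundary, $\theta$ is arclength along it, and $J$ acts
by $\theta\mapsto\theta+p$. The area of $\hat F$ is $2p\ell/\pi$, so the
area of $X$ is $4\ell|\Lambda|/\pi$.

Let $x,y\in\partial\hat F$ be at distance $d$ along $\partial\hat F$,
with $x$ at $\theta=0$. For $p=\ell$, formula \eqref{spindle} describes
a round hemisphere with equator of length $2\ell$. The map
$(r,\theta)\mapsto(r,\min\{|\theta|,\ell\})$, where $|\theta|\le p$,
sends $\hat F$ to this hemisphere without increasing lengths. Hence
every path from $x$ to $y$ in $\hat F$ has length at least
$\min\{d,\ell\}$.

We claim that the systole is at least $2\ell$. Suppose $\gamma$ is a
noncontractible loop shorter than $2\ell$. We may assume it is piecewise
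geodesic. Cut it into finitely many paths, each lying in one disk
$\hat F$ and having its endpoints on $\partial\hat F$. Call such a path
\emph{long} if $d>\ell$ for its endpoints. A long path has length at
least $\ell$, so there is at most one. Replace each of the other paths
by the shorter boundary arc with the same endpoints. This preserves the
homotopy class and does not increase the length.

Suppose there is a long path, from $x$ to $y$ in $\hat F$. The rest of
$\gamma$ is a path in $\hat\Lambda$ from $y$ to $x$, shorter than
$\ell$. Project it to $\Lambda$ and remove all backtracking. The result
is a point or an embedded arc, as no cycle is shorter than $\ell$. Its
endpoints lie on $\partial F$, and by (c) it contains no ear, so it lies
in $\partial F$. Its lift joins $y$ to $x$ within $\partial\hat F$ and is
shorter than $\ell$. This contradicts $d>\ell$.

Thus $\gamma$ lies in $\hat\Lambda$, and its projection $\bar\gamma$ is
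noncontractible in $\Lambda$. After cyclic reduction, $\bar\gamma$
contains a subpath running once around a cycle. By (b) and (a), this
cycle bounds a face and has length at least $\ell$. The remainder of
$\bar\gamma$ is a closed path shorter than $\ell$, and so is contractible
in $\Lambda$. Hence $\bar\gamma$ is freely homotopic in $\Lambda$ to a
face boundary. But a face boundary surrounds one branch point, and has
no closed lift. This proves the claim, and the ratio of our metric is at
least $\pi\ell/|\Lambda|$.

It remains to smooth the metric. It has constant curvature away from
finitely many cone points. The cone angle is $\pi$ times the valence at
a vertex, and $2\pi p/\ell$ at the center of $\hat F$. All these angles
are at least $2\pi$. In the induced conformal structure, the metric is
therefore $f^2\G_1$, where $\G_1$ is smooth and $f\ge0$ is continuous,
both being $J$-invariant. Approximate $f$ uniformly from above by smooth
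positive $J$-invariant functions. The systole does not decrease, and the
areas converge.
\end{proof}

Let $T_k$, for $k\ge6$, be the regular tiling of the Euclidean or
hyperbolic plane by $k$-gons, with three tiles at each vertex.

\begin{lemma}
\label{tiling}
In $T_k$, a cycle which does not bound a tile has at least $2k-2$ edges,
and an ear has at least $k-1$ edges.
\end{lemma}

\begin{proof}
Consider a cycle with $N$ edges which encloses $m\ge2$ tiles and $i$
vertices. Let $b$ be the number of its vertices from which an edge
points inward. If $b\le1$, the whole cycle would lie on the boundary of
one enclosed tile, so $b\ge2$. Counting sides of tiles gives
$km=N+b+3i$, and Euler's formula gives $b+i=2m-2$. Hence
\[
N=(k-6)m+6+2b\ge2k-2.
\]
An ear of a tile, together with one of the two boundary arcs of the tile
joining its endpoints, forms a cycle enclosing this tile and at least one
other. That arc has at most $k-1$ edges, so the ear has at least $k-1$.
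\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
(1) The orientation-preserving symmetries of $T_k$ form a cocompact
Fuchsian group. This group is residually finite and virtually torsion
free. Only finitely many of its conjugacy classes move some vertex by at
most $4k$ edges. So it has a torsion-free subgroup of finite index whose
nontrivial elements move every vertex by more than $4k$ edges. Let $Y$
be the quotient surface, and $\Lambda$ the image of the edges, each given
length~$1$. After passing to an unbranched double cover, the number $n$
of faces is even.

Cycles shorter than $2k-2$, and faces together with ears shorter than
$k-1$, lift homeomorphically to $T_k$. By Lemma~\ref{tiling}, $\Lambda$
is $(k-1)$-admissible. Since $|\Lambda|=kn/2$,
Proposition~\ref{fill} gives the lower bound
$\frac{2\pi}n(1-\frac1k)$. Finally $\chi(Y)=n-kn/6$, and the
Riemann--Hurwitz formula gives $2g-2+n=kn/3$.

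(2) The upper bound follows from Theorem~\ref{intro}. For the lower
bound, select $2g+1$ hexagons of $T_6$ by filling a rhombus row by row,
with $\lceil\sqrt{2g+1}\,\rceil$ hexagons per row and the last row
possibly incomplete. Their union is a closed disk with $O(\sqrt g)$
boundary edges. Adding an outer face, we get a graph $\Lambda$ in the
sphere with $2g+2$ faces. Give length $10$ to every edge with an
endpoint on the outer face, and length $1$ to all other edges. Then
$|\Lambda|=6g+O(\sqrt g)$.

This graph is $5$-admissible. Condition (a) is clear. A cycle shorter
than $10$ has fewer than $10$ edges, so it bounds a hexagon of the disk
by Lemma~\ref{tiling}. An ear of a hexagon has at least $5$ edges by the
same lemma, and an ear of the outer face contains an edge of length $10$.

The double cover $X$ has genus $g$. For any smooth $J$-invariant metric,
$J$ is a holomorphic involution with $2g+2$ fixed points, so the
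conformal class is hyperelliptic. Proposition~\ref{fill} gives
\[
\SR_{\rm hyp}(g)\ge\frac{5\pi}{6g+O(\sqrt g)}.\qedhere
\]
\end{proof}

\end{document}
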